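# Logit Pricing Is an Optimal Mechanism

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under multinomial logit (MNL), nested logit and other generalized extreme value (GEV) demand, the best posted prices put the same markup on every product. We prove that these prices are optimal among *all* selling mechanisms. This holds for any number of products, any qualities and costs, and any GEV correlation among the products. Lotteries, opaque products, haggling and committed markdowns therefore add no profit. The proof also gives the optimal auction for GEV buyers who compete to be served.

We extend the result on opaque products to a large class of attitudes toward risk and ambiguity, and to mixed logit with an arbitrary random intercept. Finally, we show that logit lies on a boundary. Opaque products become strictly profitable if the outside option is more concentrated than Gumbel in a failure-rate sense, if absolute risk aversion exceeds the price coefficient, or if pessimistic buyers face products with unequal costs.

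## 1. Introduction

### Previous results

For one product, a posted price is an optimal mechanism [16, 19]. For substitutes this fails, even with two products [23, 17]. Lotteries are part of the optimum in Hotelling models [2], and their gain can be unbounded under correlated values [4]. For independent values, the best known bound on the gain is a factor of 3 [11]. A constant bound is also known when values share a common base component [5].

Haghpanah and Hartline [9] prove that uniform pricing is exactly optimal when the ratio of other values to the favorite value is stochastically increasing in the favorite value. Logit demand violates this condition (Section 7).

For logit demand, a constant markup is known to be optimal *among posted prices* under MNL [10], nested logit [14] and GEV models with a common price coefficient [24]. Ma [15] shows that lotteries are useless under MNL in an ordinal model where prices are fixed.

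The closest result is due to El Housni, Elmachtoub, Sheth and Shi [7], building on [8]. They consider MNL with zero costs and one *opaque product*, whose identity is hidden until after purchase. Their *k-risk-averse* buyer values it at the $k$-th smallest of her values in its support, or at the largest if the support has fewer than $k$ products. They prove that this product cannot improve on optimal uniform pricing. They ask whether the phenomenon extends to "risk-neutral customers, a setting with costs, or entirely different valuation paradigms."

### What is new

We answer all three questions by solving the underlying mechanism design problem.

- **Theorem 1** finds the optimal mechanism for a risk-neutral GEV buyer, with arbitrary costs.
- **Theorem 2** covers arbitrary menus of opaque products under many nonlinear valuation rules. The pricing theorem of [7] is a special case.
- **Theorem 3** shows where the phenomenon ends. In particular, the pricing theorem of [7] does not extend to unequal costs.

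The proof of Theorem 1 integrates by parts along paths in type space [1, 20]. As in [9], the paths are chosen so that the favorite product receives Myerson's virtual value. The new ingredient is a family of paths obtained from the Poisson representation of max-stable vectors.

## 2. Model and results

A seller has $n$ products with unit costs $c\in\mathbb R^n$. A buyer wants at most one product. She privately knows her values $V=(V_1,\dots,V_n)$ and the value $V_0$ of her outside option.

Throughout, $V_0$ is independent of $V$ and $\mathbb E|V_0|<\infty$. The vector $V$ is **GEV**:
$$
\mathbb P(V\le v)=\exp\big(-G(e^{-v_1},\dots,e^{-v_n})\big),
$$
where $G$ is positively homogeneous of degree one. Mean utilities are absorbed into $G$, and money is scaled so that the price coefficient is 1. MNL is the case of linear $G$. Nested, cross-nested and paired combinatorial logit are also included. The model is **standard** if $V_0$ is Gumbel, that is, $\mathbb P(V_0\le v)=\exp(-e^{-v})$.

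Put
$$
X_j=V_j-V_0-c_j,\qquad M=\max_jX_j,\qquad D_j=M-X_j,\qquad A=G(e^{-c_1},\dots,e^{-c_n}).
$$
Posting the prices $c_j+p$ earns $R(p)=p\,\mathbb P(M>p)$. This function is continuous, is positive for $p>0$, and vanishes at $+\infty$. It therefore has a maximum $R^*>0$.

In the standard model $\mathbb P(M\le m)=1/(1+Ae^{-m})$, and Myerson's virtual value of $M$ is
$$
\varphi(m)=m-1-Ae^{-m}.
$$
The best markup is the unique root $p^*$ of $\varphi$, and $R^*=p^*-1$.

### 2.1 All mechanisms

A **mechanism** measurably assigns to each type $(V_0,V)$ an expected payment $\rho$ and a vector $\pi\ge0$ of allocation probabilities, with $|\pi|:=\sum_j\pi_j\le1$. With the remaining probability the buyer keeps her outside option.

The seller's margin is $t=\rho-\pi\cdot c$, and a risk-neutral buyer gains $\pi\cdot X-t$. We require that this gain is nonnegative and that no type prefers another type's assignment. By the revelation principle, this covers every selling procedure with voluntary participation.

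**Theorem 1.** *In every standard GEV model, every mechanism satisfies*
$$
\mathbb E\,t\;\le\;\mathbb E\big[|\pi|\,\varphi(M)\big]-\mathbb E\sum_j\pi_j\big(D_j-1+e^{-D_j}\big).\tag{1}
$$
*Consequently, posting the prices $c_j+p^*$ is optimal among all mechanisms. Almost surely, every optimal mechanism sells exactly when $M>p^*$ and delivers a product that maximizes $X_j$.*

Section 4 derives consequences for auctions, capacity constraints and dynamic pricing.

### 2.2 Other attitudes toward opacity

An opaque product always delivers some product, but the buyer need not value it by an expectation. We model it as an **offer** $(g,t)$. Buying the offer gives the buyer the gain $g(X)-t$ and gives the seller an expected margin of at most $t$. The function $g:\mathbb R^n\to\mathbb R$ is nondecreasing and satisfies
$$
g(0)=0,\qquad g(x+a\mathbf 1)=g(x)+a\quad(a\in\mathbb R).
$$
An ordinary product is the case $g(x)=x_j$. A **menu** is any family of offers, possibly infinite, from which each type measurably chooses a best option, possibly no purchase.

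Write $h(d)=-g(-d)$. Then $g(X)=M-h(D)$, so $h(D)\ge0$ is the discount the buyer requires for not choosing her product. For $s\ge1$ and $d\ge0$ define, coordinatewise,
$$
\Psi_s(d)=\log\big(1+s(e^d-1)\big).
$$
We have $\Psi_s(d)\le d+\log s$, and Bernoulli's inequality gives $\Psi_s(d)\le sd$. Call the offer **tame** if
$$
h(\Psi_s(d))\le s\,h(d)\qquad\text{for all }d\in[0,\infty)^n,\ s\ge1.\tag{2}
$$

Two large classes of offers are tame.

*Homogeneous valuations, with equal costs.* Suppose the buyer values an opaque product at $g(V)$, with $g$ as above and positively homogeneous. Then $h(\Psi_s(d))\le h(sd)=sh(d)$. This covers order statistics on any support, as well as max-min, Hurwicz and Choquet valuations.

*Constant absolute risk aversion (CARA) with coefficient $0\le\gamma\le1$, with any costs.* Consider a lottery that delivers a random product $J$ at a possibly random margin $\tilde t$. For $\gamma=0$, the function $g$ is linear and hence tame. For $\gamma>0$, the buyer's certainty equivalent is $g(X)-t$, where
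$$
t=\tfrac1\gamma\log\mathbb Ee^{\gamma\tilde t}\ge\mathbb E\tilde t,\qquad 
g(x)=-\tfrac1\gamma\log\sum_jw_je^{-\gamma x_j},\qquad 
w_j=\mathbb E[e^{\gamma(\tilde t-t)};J=j].
$$
Thus $e^{h(d)}=L(e^d)$, where the power mean $L(y)=(\sum_j w_jy_j^\gamma)^{1/\gamma}$ is concave. The concave function $s\mapsto L(\mathbf 1+s(e^d-\mathbf 1))$ equals $1$ at $s=0$ and $e^{h(d)}$ at $s=1$. For $s\ge1$ it is therefore at most $1+s(e^{h(d)}-1)\le e^{sh(d)}$, which is (2).

**Theorem 2.** *Let $V$ be GEV. Suppose $e^{-V_0}$ has a positive density on $(0,\infty)$ and a nonincreasing failure rate. Then no menu of tame offers earns more than the best constant markup.*

In the standard model $e^{-V_0}$ is exponential, so its failure rate is constant. Adding an independent, integrable random intercept to all products is the same as subtracting it from $V_0$. This makes $e^{-V_0}$ a mixture of exponentials, whose survival function is log-convex. Theorem 2 therefore covers every such mixed logit or mixed GEV model, even when $R$ has several local maxima.

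### 2.3 Sharpness

**Theorem 3.** *Let $V$ be MNL with $n\ge2$ and arbitrary mean utilities. In each case below, adding one opaque product supported on $\{1,2\}$ to the best posted prices strictly increases profit.*

*(a) The survival function of $e^{-V_0}$ is log-concave but not exponential; for example, $V_0$ is constant. The buyer is either risk-neutral, with any costs, or 1-risk-averse, with equal costs.*

*(b) The model is standard, costs are equal, and the buyer has CARA coefficient $\gamma>1$.*

*(c) The model is standard, $c_1<c_2$, the buyer is $k$-risk-averse for any $k$, and the seller chooses which product to deliver.*

Thus the Gumbel outside option separates decreasing from increasing failure rates. In standard MNL with equal costs, opaque selling to risk-averse CARA buyers is profitable **if and only if $\gamma$ exceeds the price coefficient**.

In all three cases a constant markup remains optimal among posted prices. So optimality of a single price does not by itself make opaque products useless, as was tentatively suggested in [7].

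## 3. Paths through a GEV distribution

We use the spectral representation of max-stable laws [18, Proposition 5.11], after rescaling coordinates. It states that the function $G$ of any GEV vector has the form
$$
G(y)=\int\max_j(\omega_jy_j)\,H(d\omega)
$$
for a finite measure $H$ on $\{\omega\in[0,1]^n:\max_j\omega_j=1\}$. For MNL, $H$ is supported on the unit vectors. The Poisson construction in the next proof is classical [6]. The property we need from it is (3).

**Lemma 4.** *One can realize $V$ as*
$$
V-c=\log(A/\Theta)\,\mathbf 1-D(\Theta),
$$
*where $\Theta$ is standard exponential and $D(\cdot):(0,\infty)\to[0,\infty)^n$ is a random function independent of $\Theta$. Almost surely, for all $\theta>0$ and $s\ge1$,*
$$
\min_jD_j(\theta)=0,\qquad D(\theta)\le D(\theta/s)\le\Psi_s(D(\theta)).\tag{3}
$$

*Proof.* The vector $V-c$ is GEV. Let $H$ be its spectral measure, whose total mass is $A$. Independently take:

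- a standard exponential variable $\Theta$;
- a sequence $0=S_1<S_2<\cdots$ with i.i.d. standard exponential increments;
- i.i.d. vectors $\omega^1,\omega^2,\dots$ with law $H/A$.

The points $\Theta+S_k$ form a unit-rate Poisson process with marks $\omega^k$. Put
$$
Z_j=\log\max_k\frac{A\omega_j^k}{\Theta+S_k}.
$$
The event $Z\le v$ says that no point satisfies $\Theta+S_k<A\max_j\omega^k_je^{-v_j}$. Its probability is $\exp(-\int\max_j\omega_je^{-v_j}\,dH)$, so $Z$ has the law of $V-c$.

Define
$$
D_j(\theta)=\log\min_{k:\ \omega^k_j>0}\frac{1+S_k/\theta}{\omega_j^k}.
$$
The index set is nonempty because $Z_j$ is finite, and the minimum is attained because $S_k\to\infty$. By construction, $Z=\log(A/\Theta)\mathbf 1-D(\Theta)$.

Each $D_j$ is nonnegative and nonincreasing. It vanishes for any $j$ with $\omega_j^1=1$. Finally, for $a\ge0$, $0<\omega\le1$ and $s\ge1$,
$$
\frac{1+sa}{\omega}\le1+s\Big(\frac{1+a}{\omega}-1\Big),
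$$
since the difference is $(s-1)(1/\omega-1)$. Taking $a=S_k/\theta$ and minimizing over $k$ proves (3). ∎

From now on we use this realization, with $V_0$ independent of $(\Theta,D(\cdot))$. Then
$$
M=\log(Ae^{-V_0}/\Theta),\qquad D=D(\Theta).
$$
By (3), each $D_j(\theta)$ is 1-Lipschitz in $\log\theta$. Differentiating (3) at $s=1$ gives
$$
0\le-\theta D_j'(\theta)\le1-e^{-D_j(\theta)}\qquad\text{for almost every }\theta.\tag{4}
$$

## 4. The optimal mechanism

### Proof of Theorem 1

Let $u(x)$ be the supremum of $0$ and of $\pi\cdot x-t$ over all pairs $(\pi,t)$ used by the mechanism. The function $u$ is finite, nonnegative, nondecreasing and 1-Lipschitz in the sup norm. Each type's assignment satisfies
$$
t=\pi\cdot X-u(X),\qquad u(x)\ge u(X)+\pi\cdot(x-X)\quad\text{for all }x.\tag{5}
$$
Since $X$ is integrable, so are $u(X)$ and $t$.

The variables $\Theta$ and $e^{-V_0}$ are independent standard exponentials. Put
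$$
\Gamma=\Theta+e^{-V_0},\qquad Q=\Theta/\Gamma.
$$
Then $Q$ is uniform on $(0,1)$ and independent of $(\Gamma,D(\cdot))$.

Condition on $(\Gamma,D(\cdot))$. The type is now a function of $Q$, and $X=x(Q)$, where
$$
x(q)=m(q)\mathbf 1-D(q\Gamma),\qquad m(q)=\log\frac{A(1-q)}q .
$$
We have $-qm'(q)=1/(1-q)=1+Ae^{-m(q)}$. Combining this with (4) gives, almost everywhere,
$$
-q\,x_j'(q)\ \ge\ Ae^{-m(q)}+e^{-D_j(q\Gamma)}>0.\tag{6}
$$

Hence $U(q)=u(x(q))$ is locally Lipschitz, nonincreasing and nonnegative. By (5), the function $q'\mapsto U(q')-\pi(q)\cdot x(q')$ is minimized at $q'=q$. So $U'(q)=\pi(q)\cdot x'(q)$ almost everywhere. Since $U(q)\ge\int_q^1(-U')$, Tonelli's theorem gives
$$
\int_0^1U(q)\,dq\ \ge\ \int_0^1-qU'(q)\,dq=\int_0^1\sum_j\pi_j(q)\big(-qx_j'(q)\big)\,dq .
$$
Apply (6) and remove the conditioning:
$$
\mathbb E\,u(X)\ \ge\ \mathbb E\sum_j\pi_j\big(Ae^{-M}+e^{-D_j}\big).
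$$
In particular, the right side is finite. Substituting into (5), with $X_j=M-D_j$, yields
$$
\mathbb E\,t\le\mathbb E\sum_j\pi_j\big(M-D_j-Ae^{-M}-e^{-D_j}\big),
$$
which is (1).

Now $d-1+e^{-d}\ge0$, with equality only at $d=0$. Therefore $\mathbb E\,t\le\mathbb E\,\varphi(M)^+$. Since $(qm(q))'=\varphi(m(q))$, we also have
$$
\mathbb E[\varphi(M);M>p]=R(p)\qquad\text{for every }p.\tag{7}
$$
Thus $\mathbb E\,\varphi(M)^+=R(p^*)$, which the posted prices attain. Equality forces $|\pi|=\mathbf 1\{M>p^*\}$ and $\pi_jD_j=0$ for all $j$, almost surely. ∎

### Consequences

**Corollary 5 (optimal auction).** *Consider independent risk-neutral buyers, each with her own standard GEV model and costs. Suppose the set of served buyers must belong to a downward-closed family $\mathcal F$. The following auction is dominant-strategy truthful, and is optimal among all Bayesian incentive compatible, interim individually rational mechanisms.*

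1. *Serve a set $S\in\mathcal F$ maximizing $\sum_{i\in S}\varphi_i(M_i)$, breaking ties by a fixed order.*
2. *Give each winner $i$ a product maximizing $X_{ij}$.*
3. *Charge its cost plus the infimum of the values of $M_i$ at which she would win.*

*Proof.* In any such mechanism, each buyer's interim allocation and payment form a single-buyer mechanism. By (1), total profit is at most $\mathbb E\max_{S\in\mathcal F}\sum_{i\in S}\varphi_i(M_i)$.

In the stated auction, fix the other buyers' reports. Since $\varphi_i$ is increasing, buyer $i$ wins when $M_i$ exceeds a threshold $z_i$. She thus faces the posted prices $c_{ij}+z_i$, so truthfulness is dominant. By (7), the auction attains the bound. ∎

With identical buyers and one customizable object, this is a second-price auction with reserve $p^*$ for the right to buy at cost. It is an exclusive-buyer mechanism in the sense of [3]. Simulations indicate that such mechanisms are not optimal in general [13]. Here they are, and the exclusion region does not depend on the number of buyers. This confirms Conjecture 3 of [13] for GEV values.

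**Corollary 6 (every price vector is optimal for its own sales).** *In a standard GEV model, suppose prices $r\in\mathbb R^n$ generate purchase probabilities $z$. Every mechanism with $\mathbb E\pi=z$ has expected revenue at most $r\cdot z$.*

*Proof.* Let $p=1+G(e^{-r})$, and apply Theorem 1 with the artificial costs $c=r-p\mathbf 1$. Then $Ae^{-p}=G(e^{-r})=p-1$, so $p^*=p$ and posting $r$ is optimal. Both mechanisms have the same expected cost. ∎

For MNL with mean utilities $v_j$, every positive vector $z$ with $z_0:=1-\sum_jz_j>0$ arises from some prices. The bound is then
$$
\mathbb E\rho\le\sum_jz_j\big(v_j+\log(z_0/z_j)\big).
$$
So the usual concave revenue function of capacity-constrained logit pricing bounds all mechanisms.

**Corollary 7 (dynamic pricing).** *Consider risk-neutral standard GEV buyers.*

*(i) Suppose a buyer's type is fixed over time, and she and the seller share a discount factor. A seller with commitment can do no better than the constant prices $c_j+p^*$.*

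*(ii) Suppose finitely many independent buyers arrive in sequence and inventories are finite. Each buyer is shown a mechanism, which may depend on the history, and is served on arrival. Then dynamic posted pricing is optimal.*

*Proof.* For (i), the expected discounted allocations and payments form a mechanism, so Theorem 1 applies.

For (ii), use backward induction on the remaining buyers. In each state, maximizing current profit plus continuation value is the problem of Theorem 1. Each product's cost now includes the continuation value lost by selling it. Deleting unavailable products preserves the GEV property. ∎

Part (i) is the conclusion of Stokey's one-product theorem [22], which fails for general multiproduct demand [21].

## 5. Proof of Theorem 2

Let $\tau=Ae^{-V_0}$ have density $b$ and survival function $B$. By hypothesis, $B/b$ is nondecreasing. We have
$$
M=\log(\tau/\Theta),\qquad \mathbb P(M>m\mid\Theta=\theta)=B(\theta e^m).
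$$

Fix a nonempty menu, and let $K(d)=\inf\,(t+h(d))$ over its offers. This infimum is finite because best choices exist. Each $h$ is nondecreasing and 1-Lipschitz in the sup norm, so $K$ has both properties.

Condition on the function $D(\cdot)$, which is independent of $(\Theta,\tau)$. It suffices to bound the conditional expected profit $\Pi$ by $R^*$.

Put $T(\theta)=K(D(\theta))$. By (3),
$$
T\ge K(0),\qquad T\text{ is nonincreasing},\qquad T(\theta)+\log\theta\text{ is nondecreasing}.\tag{8}
$$
Up to a null event, the indicator of a purchase is $I=\mathbf 1\{M>T(\Theta)\}$.

**Step 1: bounding the margin.** Suppose the buyer takes $(g,t)$ when $\Theta=\theta$. Then $T(\theta)=t+h(D(\theta))$. By (3) and tameness, for $s\ge1$,
$$
T(\theta/s)\le t+h\big(\Psi_s(D(\theta))\big)\le T(\theta)+(s-1)\big(T(\theta)-t\big).
$$
Letting $s\downarrow1$ gives $t\le T(\theta)+\theta T'(\theta)$ wherever $T$ is differentiable. Hence
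$$
\Pi\le\int_0^\infty(T+\theta T')\,B(\theta e^{T})\,e^{-\theta}\,d\theta.\tag{9}
$$

**Step 2: a virtual value.** Let
$$
U(\theta)=\mathbb E\big[(M-T(\theta))^+\mid\Theta=\theta\big]=\int_{T(\theta)+\log\theta}^\infty B(e^z)\,dz .
$$
Then $U$ is locally Lipschitz, $U(\theta)=O(1+|\log\theta|)$, and $\theta U'=-(1+\theta T')B(\theta e^T)$ almost everywhere. The right side of (9) therefore equals
$$
\mathbb E[(T(\Theta)-1)I]-\int_0^\infty\theta e^{-\theta}U'(\theta)\,d\theta .
$$
Integrate by parts. The boundary terms vanish, and we obtain
$$
\mathbb E[(T(\Theta)-1)I]+\mathbb E[(1-\Theta)U(\Theta)]
=\mathbb E[(M-1)I]-\mathbb E[\Theta U(\Theta)].
$$
The joint density of $(\Theta,M)$ is $\theta e^{m}b(\theta e^m)e^{-\theta}$. Thus
$$
\mathbb E[\Theta U(\Theta)]=\iint_{m>T(\theta)}\theta e^{-\theta}B(\theta e^m)\,dm\,d\theta
=\mathbb E\Big[I\,e^{-M}\frac{B(\tau)}{b(\tau)}\Big].
$$
We have shown that
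$$
\Pi\le\mathbb E[\phi I],\qquad\text{where}\quad\phi=M-1-e^{-M}\frac{B(\tau)}{b(\tau)}.\tag{10}
$$
The same computation with $T\equiv p$ shows that $\phi\mathbf 1\{M>p\}$ is integrable and that
$$
\mathbb E[\phi;M>p]=R(p).\tag{11}
$$

**Step 3: comparison with a random markup.** Write $I=\mathbf 1\{M>T(\tau e^{-M})\}$. By (8), this is nondecreasing in each of $\tau$ and $M$ when the other is fixed. For fixed $M$, the function $\phi$ is nonincreasing in $\tau$. Chebyshev's covariance inequality, applied conditionally on $M$, gives
$$
\mathbb E[\phi I]\le\mathbb E[\phi\,W(M)],\qquad W(m)=\mathbb E[I\mid M=m].
$$

Given $M=m$, the density of $\tau$ at $y$ is proportional to $y\,b(y)\exp(-ye^{-m})$. This family increases with $m$ in the likelihood-ratio order. Together with the monotonicity of $I$, this shows that $W$ is nondecreasing. Also $W(m)=0$ for $m\le K(0)$.

For $a\in(0,1)$, let $p_a=\inf\{m:W(m)>a\}\in[K(0),\infty]$, and set $R(\infty)=0$. Fubini's theorem, (10) and (11) give
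$$
\Pi\le\int_0^1\mathbb E[\phi;M>p_a]\,da=\int_0^1R(p_a)\,da\le R^*.\qquad∎
$$

## 6. Proof of Theorem 3

We add one slightly discounted offer to the optimal prices, as Thanassoulis [23] does for lotteries.

### Preliminaries

Under MNL, the variables $\xi_j=Ae^{-(V_j-c_j)}$ are independent exponentials whose rates $\alpha_j>0$ sum to one. We have $\Theta=\min_j\xi_j$ and $e^{D_j}=\xi_j/\Theta$.

Let $J$ be the minimizing index. It is independent of $\Theta$, and $\mathbb P(J=i)=\alpha_i$. By memorylessness, given $V_0$, $\Theta=\theta$ and $J=i$, the variables $D_j$ with $j\ne i$ are independent, with
$$
\mathbb P(D_j>d\mid V_0,\Theta=\theta,J=i)=\exp\big(-\alpha_j\theta(e^d-1)\big).\tag{12}
$$

A constant markup is optimal among posted prices for any law of $V_0$. To see this, take margins $r_j$, and choose $p$ so that the numbers $\sigma_j=\alpha_je^{p-r_j}$ sum to one. The buyer purchases with probability $\mathbb P(M>p)$. Given a purchase, she takes product $j$ with probability $\sigma_j$. The mean margin is $p-\sum_j\sigma_j\log(\sigma_j/\alpha_j)\le p$.

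Let $B$ be the survival function of $Ae^{-V_0}$, and define
$$
\mu_k(m)=\mathbb E[\Theta^k;M>m]=\int_0^\infty\theta^ke^{-\theta}B(\theta e^m)\,d\theta .
$$
The substitution $y=\theta e^m$ shows that $\mu_k$ is smooth, with $\mu_k'=\mu_{k+1}-(k+1)\mu_k$. Fix an optimal markup $p>0$. Its first-order condition is
$$
-p\mu_0'(p)=\mu_0(p),\qquad\text{equivalently}\qquad \mu_1(p)/\mu_0(p)=1-1/p.\tag{13}
$$

Now add an opaque product that gives the seller the margin $p-\varepsilon$ and gives the buyer the gain $M-h_\varepsilon(D)-(p-\varepsilon)$, where $h_\varepsilon\ge0$. Put $\beta_\varepsilon=(\varepsilon-h_\varepsilon(D))^+$. Ties have probability zero in the cases below. The buyer takes the new product exactly when $\beta_\varepsilon>0$ and $M>p-\beta_\varepsilon$. Profit therefore changes by
$$
\Delta_\varepsilon=(p-\varepsilon)\,\mathbb P(p-\beta_\varepsilon<M\le p)-\varepsilon\,\mathbb P(\beta_\varepsilon>0,\ M>p).\tag{14}
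$$

### Part (a)

For a risk-neutral buyer, use the even lottery on products 1 and 2, so that $h(d)=(d_1+d_2)/2$. For a 1-risk-averse buyer, $h(d)=\max(d_1,d_2)$. By (12), uniformly in $\theta>0$ and $0<\eta\le1$,
$$
\mathbb P(h(D)<\eta\mid V_0,\Theta=\theta)=\kappa\theta\eta+O\big((\theta+\theta^2)\eta^2\big).
$$
Here $\kappa=4\alpha_1\alpha_2$ in the first case and $\kappa=2\alpha_1\alpha_2$ in the second. The event $J\notin\{1,2\}$ contributes only to the error term.

Write $\mu_k=\mu_k(p)$. The first probability in (14) is
$$
\kappa\int_{p-\varepsilon}^p(m-p+\varepsilon)\big(-\mu_1'(m)\big)\,dm+O(\varepsilon^3)
=\frac{\kappa\varepsilon^2}2(2\mu_1-\mu_2)+O(\varepsilon^3).
$$
The second is $\kappa\varepsilon\mu_1+O(\varepsilon^2)$. Using (13), we obtain
$$
\Delta_\varepsilon=\frac{\kappa p\,\varepsilon^2}{2\mu_0}\big(2\mu_1^2-\mu_0\mu_2\big)+O(\varepsilon^3).
$$

It remains to show that $\mu_0\mu_2<2\mu_1^2$. This is a classical moment inequality [12]. We include a proof because strictness matters.

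The $\mu_k$ are the moments of the log-concave function $\chi(\theta)=e^{-\theta}B(\theta e^p)$. Choose $\chi_0(\theta)=Ce^{-\lambda\theta}$ with the same zeroth and first moments. Its second moment is $2\mu_1^2/\mu_0$.

Since $B$ is not exponential, $\chi$ and $\chi_0$ differ on a set of positive measure. By log-concavity, $\{\chi>\chi_0\}$ is then an interval with endpoints $\theta_1<\theta_2$. If $\theta_2=\infty$, then $\int(\theta-\theta_1)(\chi-\chi_0)>0$, which contradicts the matching moments. So $\theta_2<\infty$, and
$$
\mu_2-\frac{2\mu_1^2}{\mu_0}=\int_0^\infty(\theta-\theta_1)(\theta-\theta_2)(\chi-\chi_0)\,d\theta<0.
$$
Hence $\Delta_\varepsilon>0$ for all small $\varepsilon$.

### Parts (b) and (c)

The model is now standard. Let $q=\mathbb P(M>p)$, fix $d_0>0$, and put
$$
Y=q\alpha_2(e^{D_2}-1),\qquad y_0=q\alpha_2(e^{d_0}-1),\qquad\mathcal E=\{J=1,\ D_2<d_0\}.
$$
Recall from Section 4 that $\Theta=Q\Gamma$, where $\Gamma$ is Gamma$(2,1)$ and independent of the uniform variable $Q$. The conditions $M=p$ and $M>p$ mean $Q=q$ and $Q<q$, respectively. So (12) gives
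$$
\mathbb P(J=1,Y>y\mid M=p)=\frac{\alpha_1}{(1+y)^2},\qquad
\mathbb P(J=1,Y>y\mid M>p)=\frac{\alpha_1}{1+y}.
$$
It follows that
$$
\mathbb P(\mathcal E\mid M>p)=\frac{\alpha_1y_0}{1+y_0}=\mathbb E\big[(1-Y/y_0)\mathbf 1_{\mathcal E}\mid M=p\big].\tag{15}
$$

Suppose that, almost surely, $\mathbf 1\{\beta_\varepsilon>0\}\to\mathbf 1_{\mathcal E}$ and $\beta_\varepsilon/\varepsilon\to\beta\mathbf 1_{\mathcal E}$. Given $V$, the variable $M$ has a continuous density, bounded uniformly in $V$. Also $0\le\beta_\varepsilon\le\varepsilon$. Dominated convergence in (14), together with (13) and (15), yields
$$
\lim_{\varepsilon\downarrow0}\frac{\Delta_\varepsilon}\varepsilon
=q\,\mathbb E\big[(\beta-1+Y/y_0)\mathbf 1_{\mathcal E}\mid M=p\big].\tag{16}
$$
It therefore suffices to obtain $\beta>1-Y/y_0$ almost surely on $\mathcal E$.

*Part (b).* Deliver product 2 with probability $\delta=\gamma\varepsilon/(e^{\gamma d_0}-1)$, and product 1 otherwise. Then
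$$
h_\varepsilon(d)=\tfrac1\gamma\log\big((1-\delta)e^{\gamma d_1}+\delta e^{\gamma d_2}\big).
$$
If $J\ne1$, then $h_\varepsilon(D)\to D_1>0$. If $J=1$, then $h_\varepsilon(D)/\varepsilon\to(e^{\gamma D_2}-1)/(e^{\gamma d_0}-1)$. So the convergence assumptions hold. On $\mathcal E$, strict convexity of $z\mapsto(1+z)^\gamma-1$ gives
$$
\beta=1-\frac{e^{\gamma D_2}-1}{e^{\gamma d_0}-1}>1-\frac{e^{D_2}-1}{e^{d_0}-1}=1-\frac Y{y_0}.
$$

*Part (c).* Always deliver product 1. For $k=1$, charge $c_1+p-\varepsilon$ and take $d_0=c_2-c_1$. The buyer's gain is $\min(X_1,X_2+d_0)-(p-\varepsilon)$, so $h_\varepsilon(d)=\max(d_1,d_2-d_0)$. The convergence assumptions hold with $\beta=1$, and (16) is positive.

For $k\ge2$, the buyer values the opaque product at $\max(V_1,V_2)$. Charge $c_1+p$. Every sale still earns $p$, and the probability of a sale strictly increases because $c_1<c_2$. ∎

## 7. Remarks on scope

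**Why the earlier sufficient condition does not apply.** Consider standard MNL with zero costs. By (12), for $x<m$,
$$
\mathbb P(X_2<x\mid M=m,J=1)=\big(1+\alpha_2\mathbb P(M>m)(e^{m-x}-1)\big)^{-2}.
$$
As $m\to\infty$, this tends to $(1+\alpha_2Ae^{-x})^{-2}$, which is a proper distribution function. Hence $X_2/M\to0$ in conditional probability. Yet $X_2/M>1/2$ has positive conditional probability at every $m>0$. So the ratio is not stochastically increasing in $M$, as the condition of [9] requires.

**What is not covered.** We assume a common price coefficient and an outside option independent of the products. Theorem 2 concerns offers that always deliver a product, whereas Theorem 1 has no such restriction. Corollary 5 constrains which buyers are served, and does not solve the auction problem with a separate supply limit for each product. We do not address the fixed-price assortment problems of [7].
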